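\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\critFE}{\rho_{\mathtt{FE}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ii{\llbracket}{\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Regularity by time averages]{Stationary activated random walk: regularity by time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson, Junge, and Meisel showed that the stationary state of driven-dissipative
activated random walk on $n$ sites has nearly critical density on subintervals as short
as a multiple of $\log n$. We give a short proof by comparing the time averages of two
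Markov chains. The argument also replaces the factor $n^6$ in their deviation bound by
the distance from the subinterval to the sink.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Activated random walk} (ARW) is a particle system used to study self-organized
criticality \cite{BTW87,Rol20}. Each particle is either active or sleeping. An active
particle jumps to a uniformly chosen neighbor at rate~$1$, and it falls asleep at rate
$\lambda\in(0,\infty)$ while it has its site to itself. A sleeping particle does nothing
until another particle lands on it and wakes it. For the \emph{fixed-energy} model on $\Z$,
started from an ergodic configuration of active particles, a critical density
$\critFE=\critFE(\lambda)$ separates fixation from sustained activity \cite{RSZ19}.

The \emph{driven-dissipative} chain lives on $\ii{1,n}:=\{1,\ldots,n\}$, with sinks at
$0$ and $n+1$. Its states are the \emph{stable} configurations
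$\sigma\in\{0,\s\}^{\ii{1,n}}$, where $0$ marks an empty site and $\s$ a sleeping
particle. One step of the chain \emph{driven at $v$} consists of adding an active particle
at $v$ and running ARW until every particle is asleep or has been absorbed by a sink.
By a theorem of Levine and Liang \cite{LL24}, this chain has exactly one stationary
distribution $\pi_n$, which is the same for all $v$. Under $\P_{\pi_n}$, the configuration
$\sigma$ has law $\pi_n$. We denote its restriction to an interval $I$ by $\sigma(I)$ and
its number of particles by $\abs{\sigma}$.

\subsection{Regularity}

In their proof of the density conjecture, Hoffman, Johnson, and Junge showed that the
total mass under $\pi_n$ is concentrated \cite[Theorem~8.4 and Proposition~8.5]{HJJ24}:
for each $\epsilon>0$ there are $c_0,C_0>0$, depending only on $\epsilon$ and $\lambda$,
such that
\begin{align}\label{eq:global}
  \P_{\pi_n}\Bigl(\abs[\big]{\,\critFE n-\abs{\sigma}\,}\geq\epsilon n\Bigr)
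  \leq C_0e^{-c_0n}\qquad\text{for all $n\geq 1$.}
\end{align}
This estimate gives no information about where the particles are. Johnson, Junge, and
Meisel \cite[Theorem~1.1]{JJM26} transferred it to subintervals, and from the resulting
regularity theorem they derived heavy tails for avalanches and sublinear remixing. We
start from the same estimate \eqref{eq:global} and prove their regularity theorem in a
stronger form.

\begin{thm}\label{thm:regularity}
For each $\epsilon>0$ there are $c,C>0$, depending only on $\epsilon$ and $\lambda$, with
the following property. If $I=\ii{a,b}\subseteq\ii{1,n}$ has $m$ sites and lies at
distance $d=\min(a,n+1-b)$ from the sinks, then
\begin{align}\label{eq:local}
  \P_{\pi_n}\Bigl(\abs[\big]{\,\critFE m-\abs{\sigma(I)}\,}\geq\epsilon m\Bigr)
  \leq Cd\,e^{-cm}.
\end{align}
In particular, with $B=2/c$, this probability tends to $0$ as $n\to\infty$ along any
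sequence of intervals $I_n\subseteq\ii{1,n}$ with $\abs{I_n}\geq B\log n$.
\end{thm}

Since $d\leq n$, this implies the bound $Cn^6e^{-cm}$ of \cite{JJM26}. For intervals
within a fixed distance of a sink, \eqref{eq:local} does not depend on $n$ at all.

\subsection{Proof sketch}

Drive the chain on $\ii{1,n}$ at site $b$, and watch only $\ii{1,b}$. Particles can enter
this interval only at $b$. If we stabilize it after each entry, it runs its own
driven-dissipative chain, and the states that the large chain displays on $\ii{1,b}$ form
a subsequence of the states of this small chain. By gambler's ruin, a particle enters at
most $b+1$ times on average, so the subsequence has density at least $1/(b+1)$. Hence no
event is more than $b+1$ times as frequent along the subsequence as along the full
sequence. In other words, the marginal of $\pi_n$ on $\ii{1,b}$ is at most $(b+1)\pi_b$.
We use this inequality once at each end of $I$.

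The idea that a subinterval runs a driven-dissipative chain of its own comes from
\cite{JJM26}, and it was anticipated by a remark in \cite{LL24}. The proof in
\cite{JJM26} samples $\pi_n$ by stabilizing one active particle per site, and it uses a
restriction lemma for odometers to express $\sigma(I)$ through the numbers $L$ and $R$ of
entries at the two ends of $I$. It then identifies the law on $I$ when $(L,R)$ is replaced
by a deterministic pair, takes a union bound over $O(n^6)$ pairs, and bounds the tails of
$L$ and $R$ by the least-action principle and random walk local times. Hoffman, Richey,
and Son \cite[Section~4]{HRS26} run the same argument for the point-source model, with a
shorter proof of the restriction step that gives priority to topplings in $I$.

The new step here is to compare time averages. With it we need no exact sampling, no
odometers, no union bound, and no tail estimate for the number of entries. The price is
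that the method applies only at stationarity, so it does not give the nonstationary bound
\cite[Proposition~3.2]{JJM26}. Our toppling order also appears in Forien's proof of
superadditivity \cite{For25}. Cutting an avalanche into successive stabilizations and
counting them with a random walk is in the spirit of the wave decomposition \cite{IKP94}
and Dhar's formula \cite{Dha90} for the abelian sandpile.

\section{Setup and notation}

To \emph{topple} a site holding an active particle is to make the following move,
independently of the past. With probability $1/(1+\lambda)$, one particle at the site
jumps to a uniformly chosen neighbor, waking any particle there. Otherwise, the particle
falls asleep if it is alone, and nothing happens if it is not. Apart from
\eqref{eq:global}, we use two standard facts.

\begin{description}
\item[Abelian property]
Start with finitely many particles on a finite interval with a sink at each end, and
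repeatedly topple a site holding an active particle, chosen by any rule that depends only
on the past. A stable configuration is reached almost surely, and its law does not depend
on the rule \cite[Lemma~2.4]{Rol20}. So any such rule may be used to carry out a step of
the driven-dissipative chain.

\item[Time averages]
The chain $(\sigma_t)_{t\geq0}$ on $\ii{1,n}$ driven at a fixed site is a finite Markov
chain whose only stationary distribution is $\pi_n$
\cite[Theorem~2.1 and Lemma~2.4]{LL24}. By the ergodic theorem for such chains, for any
initial state and any set $A$ of states,
\begin{align}\label{eq:ergodic}
  \lim_{t\to\infty}\frac1t\sum_{s=1}^t\1\{\sigma_s\in A\}=\pi_n(A)\quad\text{a.s.}
\end{align}
\end{description}

Reflecting $\ii{1,n}$ turns the chain driven at $v$ into the chain driven at $n+1-v$, so
$\pi_n$ is invariant under reflection. We identify a configuration on an interval of $m$
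sites with its translate on $\ii{1,m}$.

\section{Proof of Theorem~\ref{thm:regularity}}

We first compare $\pi_n$ with the stationary distribution of an initial segment.

\begin{lemma}\label{lem:comparison}
For all $1\leq b\leq n$ and every set $A$ of stable configurations on $U=\ii{1,b}$,
\begin{align*}
  \P_{\pi_n}\bigl(\sigma(U)\in A\bigr)\leq(b+1)\,\pi_b(A).
\end{align*}
By reflection, the same holds when $U$ consists of the last $b$ sites of $\ii{1,n}$.
\end{lemma}

\begin{proof}
Run the chain $(\sigma_t)_{t\geq0}$ on $\ii{1,n}$ from the empty configuration, driven at
$b$, always toppling the leftmost site that holds an active particle. A particle enters
$U$ either by being added at $b$ or by jumping from $b+1$ to $b$; call both of these an
\emph{entry}. Under our toppling rule, $U$ is stable just before each entry. After the
entry, we topple only in $U$ until it is stable again, and any particles sent to $b+1$
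wait there in the meantime. Seen from $U$, this is one step of the chain on $\ii{1,b}$
driven at $b$, made with fresh randomness, and nothing else changes in $U$ before the next
entry.

Thus, if $\eta_k$ is the stable configuration reached on $U$ after the $k$th entry, then
$(\eta_k)_{k\geq1}$ is the chain on $\ii{1,b}$ driven at $b$. Let $N_t$ be the number of
entries in the first $t$ steps of $(\sigma_t)$. Then $\sigma_t(U)=\eta_{N_t}$, and
$1\leq N_1<N_2<\cdots$ because every step begins with an entry. Therefore
\begin{align}\label{eq:subsequence}
  \frac1t\sum_{s=1}^{t}\1\{\sigma_s(U)\in A\}
  \leq\frac{N_t}{t}\cdot\frac1{N_t}\sum_{k=1}^{N_t}\1\{\eta_k\in A\}.
\end{align}
As $t\to\infty$, the average on the left converges almost surely to
$\P_{\pi_n}(\sigma(U)\in A)$ and the average on the right to $\pi_b(A)$, by
\eqref{eq:ergodic} for the two chains. (The dependence between $N_t$ and $(\eta_k)$ is
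harmless, since an almost sure limit holds along any random subsequence.) It remains to
check that $\limsup N_t/t\leq b+1$ a.s.

Generate the jumps by giving the $i$th added particle its own independent simple random
walk from $b$, stopped at the sinks. Whenever a toppling calls for a jump, the oldest
particle at the site takes the next step of its walk. This step has not been examined
before, so it is uniform and independent of the past, as required. The $i$th particle
makes at most $G_i$ entries, where $G_i$ is one plus the number of steps from $b+1$ to $b$
in its whole walk. The $G_i$ are i.i.d. A walk at $b$ hits $0$ before $b+1$ with
probability $1/(b+1)$, so $\P(G_i>j)\leq(b/(b+1))^j$ for $j\geq0$, and $\E G_i\leq b+1$.
Since $N_t\leq G_1+\cdots+G_t$, the strong law of large numbers finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
By reflection we may assume that $d=a$. Let $A$ be the set of stable configurations on
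$m$ sites whose number of particles differs from $\critFE m$ by at least $\epsilon m$.
Apply Lemma~\ref{lem:comparison} to the first $b$ sites of $\ii{1,n}$, and then to the
last $m$ sites of $\ii{1,b}$, which make up $I$:
\begin{align*}
  \P_{\pi_n}\bigl(\sigma(I)\in A\bigr)
  \leq(b+1)\,\P_{\pi_b}\bigl(\sigma(I)\in A\bigr)
  \leq(b+1)(m+1)\,\pi_m(A).
\end{align*}
We have $b+1=d+m\leq d(m+1)$, and $\pi_m(A)\leq C_0e^{-c_0m}$ by \eqref{eq:global}. This
proves \eqref{eq:local} with $c=c_0/2$ and $C=C_0\sup_{k\geq1}(k+1)^2e^{-ck}$. Finally,
if $m\geq(2/c)\log n$, then $Cd\,e^{-cm}\leq C/n$.
\end{proof}

\end{document}
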